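# Spin Hall mode of a macroscopic trapped Rashba gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spin Hall mode of an ideal, harmonically trapped two-dimensional gas with Rashba spin-orbit coupling in the limit of many particles. One asymptotically exact formula gives the spin-dipole oscillation of thermal bosons and fermions at weak, intermediate and strong coupling. It is controlled by the ratio of the cloud radius to the spin precession length. At any fixed coupling the amplitude scales with the particle number as $N^{-1/4}$, and the envelope initially grows at a rate that is independent of the coupling and proportional to the compressibility. We also show that no later revival can exceed this amplitude by more than a logarithmic factor.

## I. Introduction

Oscillations of a trapped cloud are among the most precise probes of ultracold gases. In a harmonic trap the center of mass moves at the trap frequency, whatever the temperature and the interactions [1]. Spin-orbit coupling (SOC) removes this protection, as has been observed in a condensate [2]. With two-dimensional SOC [3], the same motion can reveal transverse transport, such as the anomalous Hall effect [4] and the intrinsic spin Hall effect [5].

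Armaitis, Ruseckas, Stoof and Duine [6] showed that displacing a trapped Rashba gas sets its transverse spin-dipole moment into oscillation, and named this the spin Hall mode. They derived formulas for the ground-state doublet at very weak and very strong SOC. They treated the thermal gas numerically, for 100 particles at temperatures up to 1.5 trap quanta. To our knowledge, no analytic description of the thermal mode beyond weak coupling has been given since.

Several related problems are understood. In small quantum dots, a local spin rotation reduces the SOC to a term proportional to $L\sigma_z$ [7], which splits the Kohn mode and attaches a spin oscillation to it [8]. Spin dynamics after a ramp of the SOC follows from a Boltzmann equation [9]. Semiclassical spectra have been obtained by transporting the spin along unperturbed orbits [10], from adiabatic bands [11], and with spin coherent states [12]. The adiabatic description fails on orbits that pass close to zero momentum [13]. This is a real obstacle here, because the spin-dipole moment is itself a nonadiabatic correction and is singular on those orbits.

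In this paper we solve the many-particle limit at any fixed fugacity. The result is Eq. (18). It holds uniformly from vanishing SOC up to a spin-orbit velocity $v$ only logarithmically below the thermal velocity, and therefore covers every fixed $v$. In trap units, the response to a displacement $x_0$ at fixed $v$ and large temperature $T$ becomes
$$
\langle y\sigma_z\rangle\simeq-\frac{x_0\cos t}{v\sqrt T}\;\Phi\!\left(\frac{vt}{\sqrt T}\right),
$$
with an explicit function $\Phi$. The weak-SOC formula of Ref. [6] is recovered for $v^2T\ll1$. The orbits near zero momentum are controlled by operator estimates, without an adiabatic assumption.

Section II defines the problem and derives exact identities. Section III states and derives the result, and Sec. IV evaluates its dependence on temperature and statistics. We conclude in Sec. V.

## II. Theoretical framework

### A. System

We set $\hbar$, $k_B$, the mass and the trap frequency equal to one. A spin rotation about the $z$ axis brings the Hamiltonian of Ref. [6] to the form
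$$
H=H_0+vD,\qquad H_0=\tfrac12(\mathbf p^2+\mathbf r^2),\qquad D=\sigma_xp_x+\sigma_yp_y. \tag{1}
$$
It conserves $J=L+\sigma_z/2$, where $L=xp_y-yp_x$. We call an eigenspace $J=j$ a sector. We introduce circular ladder operators by
$$
p_x\pm ip_y=a_\pm^\dagger+a_\mp,\qquad x\pm iy=i(a_\mp-a_\pm^\dagger). \tag{2}
$$
With $\hat n_\pm=a_\pm^\dagger a_\pm$ and $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$,
$$
H_0=\hat n_++\hat n_-+1,\qquad L=\hat n_+-\hat n_-,\qquad D=a_+\sigma_++a_-\sigma_-+\text{H.c.} \tag{3}
$$
Throughout, $\psi$ is a normalized eigenstate with quantum numbers $E$ and $j$, chosen real in the number basis.

The occupation numbers are
$$
f(E)=F(E/R^2),\qquad F(e)=\frac1{z^{-1}\exp(e)\mp1},\qquad R=\sqrt T. \tag{4}
$$
The upper sign refers to bosons, for which the fugacity obeys $z<1$. The Boltzmann distribution is allowed as well. The thermal radius $R$ defines two parameters,
$$
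\Lambda=vR,\qquad \kappa=v/R.
$$
The first compares the radius with the spin precession length. The second compares $v$ with the thermal velocity. We study the limit
$$
R\to\infty\ \text{ at fixed } z,\qquad 0<v\le R/\ln^3R. \tag{5}
$$
Thus $\kappa\to0$, while $\Lambda$ may tend to zero, stay finite, or diverge.

Two elementary facts will be used repeatedly. The first concerns level counting. We label each level by
$$
n_\pm=\tfrac12(E\pm j)=R^2e_\pm.
$$
Within a sector, $H_0$ has the simple eigenvalues $|j|+\frac12,|j|+\frac32,\dots$ Since $D^2=\mathbf p^2$, we have $\pm vD\le\kappa(H_0+R^2)$. By the min-max principle, the points $(e_+,e_-)$ then fill the positive quadrant with asymptotic density $2R^4$. Hence
$$
N\simeq2R^4\int_0^\infty eF(e)\,de.
$$
Moreover, the sum of $-f'(E)/N$ over one sector is at most $CR^{-4}\exp(-\ell/2)$, where $\ell=|j|/R^2=|e_+-e_-|$.

The second fact is a power-counting rule. The operators $(H+R^2)^k$ and $(H_0+R^2)^k$ differ by terms of relative order $\kappa$. They therefore define uniformly equivalent norms for integer $k$, and by interpolation for every fixed $k\ge0$. It follows that a product of $d$ components of $\mathbf r$ and $\mathbf p$, taken at arbitrary Heisenberg times, maps $\psi$ to a vector of norm at most $CR^d$. Spin matrices and bounded functions of $H$ may be inserted anywhere.

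Orders of magnitude of operators are meant in this sense. Constants $C$ are independent of $R$ and $v$. They may grow as a power of $1+|E|/R^2$, which is harmless under thermal sums.

### B. Moments and modes

The gas is displaced by a fixed distance $x_0$, which need not be small compared with the trap length. Its one-body density matrix is then $e^{-ip_xx_0}f(H)e^{ip_xx_0}/N$. We follow
$$
X(t)=\langle x\rangle/x_0,\qquad S(t)=\langle y\sigma_z\rangle/x_0.
$$
The Heisenberg equations are $\dot{\mathbf r}=\mathbf p+v\boldsymbol\sigma$ and $\dot{\mathbf p}=-\mathbf r$.

We first reduce the response to an equilibrium correlation function. Write $f=g^4$. Because $H\ge-v^2/2$, we can represent $g(H)=\int d\xi\,\hat g(\xi)e^{i\xi H/R^2}$ with a fixed, rapidly decreasing $\hat g$. Duhamel's formula gives
$$
-i[p_x,g(H)]=-\int d\xi\,\frac{i\xi\hat g(\xi)}{R^2}\int_0^1du\;x(u\xi/R^2)\,e^{i\xi H/R^2}=-xg'(H)+O(R^{-3}).
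$$
Each further commutator with $p_x$ removes a factor $x$ or inserts a factor $x/R^2$. The $k$-fold commutator is thus $O(R^{-k})$. Likewise, $[x,g(H)]=O(R^{-1})$.

Now expand the density matrix in $x_0$ with a third-order remainder. The even orders do not contribute, by rotation through $\pi$. Every error term retains an undifferentiated factor $g(H)$, so its trace is bounded by $CN$ times its order of magnitude. Uniformly in time,
$$
S(t)=\frac1N\sum_\psi[-f'(E)]\,S_\psi+O(R^{-2}),\qquad S_\psi=\operatorname{Re}\langle\psi|\sigma_z\,y\,x(-t)|\psi\rangle. \tag{6}
$$
The same holds for $X$, with $X_\psi=\operatorname{Re}\langle\psi|x\,x(-t)|\psi\rangle$. In the limit (5), $R^{-2}$ is negligible compared with $1/(1+\Lambda)$.

Next we exploit the equations of motion, as has been done for the spin Hall conductivity of the uniform gas [14]. For $Q=\sigma_xx+\sigma_yy$ one has $[D,Q]=-2i(1+L\sigma_z)$, and therefore
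$$
2vJ\sigma_z=i[H,Q]-D-v. \tag{7}
$$
Place this identity between $\psi$ and an arbitrary vector $\phi$, and use $\|Q\psi\|,\|D\psi\|\le CR$. Together with $\|\sigma_z\|=1$, this gives
$$
|\langle\psi|\sigma_z|\phi\rangle|\le\frac{C}{1+\Lambda\ell}\Big(\|\phi\|+\|(H-E)\phi\|\Big). \tag{8}
$$
This inequality extracts the small factor in the response before any approximation is made. For $\phi=y\,x(-t)\psi$ it yields
$$
|S_\psi|\le\frac{CR^2}{1+\Lambda\ell}. \tag{9}
$$
Summing over the sectors, we obtain a bound valid at all times,
$$
\sup_t|S(t)|\le C\,\frac{\ln(2+\Lambda)}{1+\Lambda}. \tag{10}
$$

Finally, we relate the real eigenstate averages
$$
u_\pm=\langle a_\pm\sigma_\pm\rangle_\psi,\qquad w_\pm=\langle\sigma_z(\hat n_\pm-a_+a_-)\rangle_\psi.
$$
The relation $\langle[H,a_\pm\sigma_\pm]\rangle_\psi=0$ reads
$$
u_\pm=\mp v\langle\sigma_z(\hat n_\pm+a_+a_-)\rangle_\psi-v\langle\sigma_\pm\sigma_\mp\rangle_\psi. \tag{11}
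$$
In particular, $|u_\pm|\le CR\min(1,\Lambda)$. Since $\sigma_z$ anticommutes with $D$, we also have $\langle\sigma_zH_0\rangle_\psi=E\langle\sigma_z\rangle_\psi$. Combining this with Eqs. (7) and (11) gives
$$
w_\pm=E\langle\sigma_z\rangle_\psi\mp\frac{u_\mp}v+O(1),\qquad j\langle\sigma_z\rangle_\psi=-\frac{u_++u_-}v-\frac12. \tag{12}
$$
The $u_\pm$ will turn out to fix the frequencies of the mode, and the $w_\pm$ its weights. Equation (12) thus expresses the weights through the frequencies.

## III. Analytic results

The response is built from one function of two variables. Consider the tilted chain with alternating hopping,
$$
\mathcal H=\sum_{k\in\mathbb Z}k|k\rangle\langle k|+\sum_{k\in\mathbb Z}\Big(\sqrt{I_+}\,|2k\rangle\langle2k+1|+\sqrt{I_-}\,|2k\rangle\langle2k-1|+\text{H.c.}\Big). \tag{13}
$$
This is the Wannier–Stark problem of the Su–Schrieffer–Heeger lattice [15]. It is also the Floquet matrix of a spin in an elliptically polarized field [16]. Here that field is the Rashba field seen along an orbit.

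For $I_\pm>0$ the spectrum is discrete. It is also simple, because the Wronskian of two normalizable solutions vanishes. Let $\varepsilon(I_+,I_-)$ be the eigenvalue that evolves from zero. Translation by two sites maps $\mathcal H$ to $\mathcal H+2$, and $|k\rangle\to(-1)^k|1-k\rangle$ maps it to $1-\mathcal H$. The spectrum therefore consists of the two ladders
$$
\varepsilon+2\mathbb Z,\qquad1-\varepsilon+2\mathbb Z, \tag{14}
$$
and $\varepsilon$ is the unique eigenvalue in $(-\frac12,\frac12)$. The map $|k\rangle\to(-1)^k|{-k}\rangle$ shows that $\varepsilon$ is odd under $I_+\leftrightarrow I_-$.

We define frequency shifts and weights by
$$
\Omega_\pm=\frac{\partial\varepsilon}{\partial I_\pm}\bigg|_{I_\pm=\Lambda^2e_\pm},\qquad
A_\pm[\Omega]=\frac{(e_++e_-)\Omega_\pm+2e_\mp\Omega_\mp}{e_\pm-e_\mp}, \tag{15}
$$
and a normalized thermal average by
$$
\langle\!\langle\,\cdots\rangle\!\rangle=\frac{\int_0^\infty\!\int_0^\infty de_+de_-\;e_+\,[-F'(e_++e_-)]\,(\cdots)}{\int_0^\infty eF(e)\,de}. \tag{16}
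$$
With the slow time $\tau=v^2t$, the two envelopes are
$$
\mathcal X_\Lambda(\tau)=\langle\!\langle\cos\Omega_+\tau\rangle\!\rangle,\qquad
\mathcal S_\Lambda(\tau)=\langle\!\langle A_+[\Omega]\sin\Omega_+\tau\rangle\!\rangle. \tag{17}
$$

Our main result is that, in the limit (5),
$$
\boxed{\;X(t)=\mathcal X_\Lambda(\tau)\cos t+o(1),\qquad S(t)=-\mathcal S_\Lambda(\tau)\cos t+\frac{o(1)}{1+\Lambda}\;} \tag{18}
$$
uniformly in $v$ and in $|\tau|\le\tau_0(1+\Lambda)$, for any fixed $\tau_0$. The signal has size $1/(1+\Lambda)$ and develops on the scale $\tau\sim1+\Lambda$. The error is thus small compared with the amplitude at every coupling.

For large $\Lambda$ the chain can be eliminated. Let
$$
P(e_+,e_-)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\Big|\sqrt{e_+}+\sqrt{e_-}\,\exp(i\alpha)\Big|,\qquad P_\pm=\frac{\partial P}{\partial e_\pm}>0, \tag{19}
$$
so that $RP$ is the mean magnitude of the momentum on an oscillator orbit. We will show that, for $\Lambda\to\infty$ and bounded $s=\tau/\Lambda=vt/R$,
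$$
\mathcal X_\Lambda\to\langle\!\langle\cos P_+s\rangle\!\rangle,\qquad
\Lambda\mathcal S_\Lambda\to\Phi(s)=\mathrm{PV}\,\Big\langle\!\!\Big\langle\frac{(e_++e_-)P_++2e_-P_-}{e_+-e_-}\,\sin P_+s\Big\rangle\!\!\Big\rangle. \tag{20}
$$
The principal value is taken at $e_+=e_-$. It exists because the $P_\pm$ are Hölder continuous there.

To establish uniformity, it suffices to consider sequences along which $\Lambda$ either converges or tends to infinity. We first treat a single level and then take these two cases in turn.

### A. Response of a single level

Fix a small $\delta>0$, and let $\mathcal D_\delta$ be the region
$$
e_\pm\ge\delta,\qquad\ell\ge\delta,\qquad e_++e_-\le1/\delta.
$$
Fix also $\gamma>0$. We call a level isolated if no other level of its sector lies within $\gamma$ of it.

For $\psi$ in $\mathcal D_\delta$ we start from the exact relations
$$
(H-E-1)a_\pm^\dagger\psi=v\sigma_\pm\psi,\qquad(H-E+1)a_\pm\psi=-v\sigma_\mp\psi. \tag{21}
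$$
Since $\|(H_0-E)\psi\|=O(vR)$, the four vectors $a_\pm^\dagger\psi$ and $a_\pm\psi$ have squared norms $n_\pm[1+o(1)]$. Each therefore has a partner level in its own sector, within $O(\kappa)$ of $E+1$ or $E-1$.

We call $\psi$ regular if it and its four partners are isolated. Distinct isolated levels have distinct partners of each kind. The irregular levels are thus at most five times as numerous as the nonisolated levels in $\mathcal D_{\delta/2}$.

For regular $\psi$, the part of each vector orthogonal to its partner is $O(v/\gamma)$. Projecting Eq. (21) on the remaining part gives the transition frequency
$$
1+v^2\Omega^\psi_\pm[1+o(1)]+O(\kappa^2/\gamma),\qquad\Omega_\pm^\psi=\frac{u_\pm}{vn_\pm}, \tag{22}
$$
for both upward and downward transitions. In our time window, $\Omega^\psi_\pm\tau$ is bounded, by the estimate below Eq. (11). Also $\kappa^2|t|\le\tau_0(R^{-2}+\kappa)\to0$. Hence
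$$
e^{-i(H-E)t}a_\pm^\dagger\psi=e^{-i(t+\Omega_\pm^\psi\tau)}a_\pm^\dagger\psi+\eta,\qquad\|\eta\|=o(R), \tag{23}
$$
and similarly for $a_\pm\psi$ with the opposite phase.

The error enters $S_\psi$ through $\langle\psi|\sigma_z|y\eta\rangle$. We have $\|y\eta\|^2\le\|\eta\|\,\|y^2\eta\|=o(R^4)$, and the same holds with $\dot y$ in place of $y$. By Eq. (21), $(H-E)y\eta=\pm y\eta-i\dot y\eta+O(vR)$. Equation (8) then bounds the error by $o(R^2)/(1+\Lambda)$.

Inserting Eqs. (2) and (23) into Eq. (6), we find $S_\psi\simeq\frac12\sum_\pm(\pm w_\pm)\sin(t+\Omega^\psi_\pm\tau)$. Equation (12) gives $\pm w_\pm=-n_\pm A_\pm[\Omega^\psi]+O(1)$. For every regular level, therefore,
$$
\begin{aligned}
S_\psi/R^2&=-\tfrac12\sum_\pm e_\pm A_\pm[\Omega^\psi]\sin(t+\Omega_\pm^\psi\tau)+\frac{o(1)}{1+\Lambda},\\
X_\psi/R^2&=\tfrac12\sum_\pm e_\pm\cos(t+\Omega_\pm^\psi\tau)+o(1).
\end{aligned} \tag{24}
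$$
It remains to find $\Omega^\psi_\pm$ and to bound the contribution of the other levels.

### B. Weak and intermediate SOC

Suppose that $\Lambda$ has a finite limit. Order the number states of a sector by their value of $H_0$. Then $H$ is tridiagonal, as is known from the equivalent $E\otimes e$ Jahn–Teller problem [17]. The spin alternates from site to site. The hopping from an up site to the next site is $v\sqrt{\hat n_++1}$, and from a down site it is $v\sqrt{\hat n_-+1}$.

For a level in $\mathcal D_\delta$, put the origin $k=0$ at an up site whose oscillator energy $E_0$ obeys $|E-E_0|\le1$. Extend the chain to $k=-\infty$ by uncoupled sites of energy $E_0+k$. The hopping at site $k$ differs from $v\sqrt{n_\pm}$ by at most $C\kappa(1+|k|)$. Thus $H-E_0$ equals $\mathcal H$ at $I_\pm=\Lambda^2e_\pm$, up to a perturbation with relative bound $O(\kappa)$.

The gaps $1\pm2\varepsilon$ of $\mathcal H$ are bounded below for the parameters that occur, including $\Lambda=0$. For small enough $\gamma$ all levels are therefore regular. Their eigenvectors converge to those of $\mathcal H$, and successive levels alternate between the two ladders (14).

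If the limit of $\Lambda$ is positive, the Hellmann–Feynman theorem identifies $u_\pm/(vn_\pm)$ with the derivative of the ladder energy with respect to $I_\pm$. Hence
$$
\Omega_\pm^\psi=\lambda\,\Omega_\pm+o(1), \tag{25}
$$
where $\lambda=1$ on the first ladder and $\lambda=-1$ on the second. If $\Lambda\to0$, the eigenvectors become number states, and Eq. (11) gives $\Omega^\psi_\pm\to\mp\lambda$. This agrees with Eq. (25), since $\varepsilon=I_--I_+$ to lowest order.

Averaging Eq. (24) over $\lambda$ replaces $A\sin(t+\Omega\tau)$ by $A\cos t\sin\Omega\tau$, and $\cos(t+\Omega\tau)$ by $\cos t\cos\Omega\tau$. The sum in Eq. (6) becomes an integral. The two circular polarizations contribute equally, by the exchange $e_+\leftrightarrow e_-$.

The levels outside $\mathcal D_\delta$ contribute $O(\delta)$, by Eq. (9). So does the corresponding part of Eq. (17), because the definition of $w_+$ implies $e_+|A_+|\le2(e_++e_-)$. Letting $\delta\to0$ proves Eq. (18) for bounded $\Lambda$.

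### C. Strong SOC

Now let $\Lambda\to\infty$, which includes every fixed $v>0$. We use polar coordinates $(p,\theta)$ in momentum space and the basis in which the helicity $D/p=\lambda=\pm1$ is diagonal. After a factor $p^{-1/2}$ is removed from the wave function, the exact Hamiltonian of a sector is [6]
$$
\begin{pmatrix}h_+&-j/2p^2\\-j/2p^2&h_-\end{pmatrix},\qquad
h_\lambda=-\frac12\partial_p^2+\frac{j^2}{2p^2}+\frac{p^2}2+\lambda vp. \tag{26}
$$

Measured in units of $R$, each $h_\lambda$ describes a strictly convex well with effective Planck constant $R^{-2}$. In $\mathcal D_\delta$ its turning points stay away from each other and from the origin. The standard one-dimensional WKB results [18] then hold uniformly:

- The levels are given by $\mathcal N_\lambda(E)\in\mathbb Z+\frac12+o(1)$, where $2\pi\mathcal N_\lambda$ is the classical action. Their spacing is $2+o(1)$.
- The eigenfunctions $\varphi$ decay exponentially outside the allowed interval.
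- The density $|\varphi|^2$ tends weakly to the classical distribution. Since $\kappa\to0$, this is the distribution of $p=|\sqrt{n_+}+\sqrt{n_-}\exp(i\alpha)|$ with uniform $\alpha$.

Given an eigenfunction $\varphi$ of $h_\lambda$, add the component $q\varphi$ in the opposite helicity, with
$$
q=-\frac{\lambda j}{4vp^3}=O(1/\Lambda).
$$
This cancels the off-diagonal term acting on $\varphi$. The residuals in the two components are $-jq\varphi/2p^2$ and $-q'\varphi'-q''\varphi/2$, both of order $1/\Lambda$. Every level of $h_\pm$ thus lies within $O(1/\Lambda)$ of an exact level.

We next show that few levels are nearly degenerate. A level of $h_+$ comes within $2\gamma$ of a level of $h_-$ only if $\Delta=\mathcal N_--\mathcal N_+$ is within $O(\gamma)$ of an integer. Expanding the action in $\kappa$ gives
$$
\Delta=\Lambda P\,[1+o(1)],\qquad\partial_E\Delta=\tfrac12\kappa(P_++P_-)[1+o(1)]>0. \tag{27}
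$$
So $\Delta$ advances by order $\kappa\ll1$ from one level to the next, and by order $\Lambda\gg1$ across a sector. Only a fraction $O(\gamma)+o(1)$ of the levels is affected.

The unaffected levels yield distinct exact levels. By the counting of Sec. II A, these exhaust the spectrum in $\mathcal D_\delta$ up to a fraction $O(\gamma)+o(1)$. Each leftover level can spoil the isolation of at most two of them. Hence all but a fraction $O(\gamma)+o(1)$ of the exact levels are regular, with eigenvectors within $O(1/\gamma\Lambda)$ of a pure helicity state.

Equations (2) and (3) give
$$
2(u_++u_-)=\langle D\rangle,\qquad2(u_+-u_-)=\langle x\sigma_y-y\sigma_x\rangle.
$$
In a pure helicity state these averages equal $\lambda\langle p\rangle$ and $\lambda j\langle1/p\rangle$. On a classical orbit, $n_\pm\,\partial p/\partial n_\pm=(p\pm j/p)/4$ at fixed $\alpha$. Therefore $u_\pm=\lambda Re_\pm P_\pm+o(R)$, that is,
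$$
\Lambda\,\Omega_\pm^\psi=\lambda P_\pm+o(1). \tag{28}
$$

We insert this into Eq. (24) and average over $\lambda$ as before. The contribution of $\mathcal D_\delta$ to $\Lambda S$ is $-\cos t$ times the integral for $\Phi$ in Eq. (20), restricted to $\mathcal D_\delta$. By Eq. (9), the exceptional levels add $O(\gamma)$ at fixed $\delta$, and we let $\gamma\to0$. The levels outside $\mathcal D_\delta$ with $\ell\ge\delta$ add $O(\delta\ln\delta^{-1})$.

For $X$, all levels outside $\mathcal D_\delta$ contribute $O(\delta)$. For $S$, however, Eq. (9) allows the strip $\ell<\delta$ to exceed the signal by a logarithm. We now show that its contribution is negligible.

### D. Nearly linear orbits

A rotation by $\pi/2$ changes $\psi$ only by a phase, so
$$
S_\psi=-\tfrac12\operatorname{Re}\langle\psi|\sigma_z\;\mathbf r\times\mathbf r(-t)|\psi\rangle.
$$
Equation (8) then gives
$$
|S_\psi|\le C\,\frac{\Gamma(t)+vR}{\Lambda\zeta},\qquad
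\Gamma^2(t)=\sum_{\mathbf b,\mathbf c\in\{\mathbf r,\mathbf p\}}\big\|[\mathbf b(t)\times\mathbf c]\,\psi\big\|^2, \tag{29}
$$
where $\zeta=\ell+1/\Lambda\ll1$. Initially $\Gamma^2(0)=2\|L\psi\|^2\le CR^4\zeta^2$. We must show that a nearly linear orbit keeps its direction up to times $|t|\le CR/v$.

That direction is encoded in the tensor $M_{ik}=r_ir_k+p_ip_k$, which is conserved without SOC [19]. Repeated indices are summed in what follows. With $\tilde{\mathbf c}=(c_y,-c_x)$,
$$
\Gamma^2(t)=\sum_{\mathbf c}\langle\tilde c_i\psi|M_{ik}(t)|\tilde c_k\psi\rangle,\qquad\dot M_{ik}=v(\sigma_ir_k+\sigma_kr_i). \tag{30}
$$
We thus need time integrals of matrix elements of $\dot M_{ik}$ between vectors $\Psi=e^{-iHt'}c_i\psi/R$. These vectors obey the power-counting rule, and $|L|\le|j|+\frac32$ on them.

Let $\sigma_\parallel$ and $\sigma_\perp$ be the spin components along the unit vectors $\hat{\mathbf p}$ and $\hat{\boldsymbol\theta}$. Set $p_0=R\zeta^{2/5}\ge1$. Choose a smooth function $\chi$ of $p/p_0$ that vanishes for $p<p_0$ and equals one for $p>2p_0$. The operator
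$$
W_{ik}=2\chi\,p\,\hat p_i\hat p_k\,\sigma_\parallel=O(R)
$$
commutes with $D$ and $\mathbf p^2$, so that $\dot W_{ik}=-\frac12\{r_m,\partial W_{ik}/\partial p_m\}$. Consequently,
$$
v^{-1}\dot M_{ik}+\dot W_{ik}=\mathbf Y\cdot\mathbf r+O(1/p_0),\qquad
Y_m=\sigma_i\delta_{km}+\sigma_k\delta_{im}-\frac{\partial W_{ik}}{\partial p_m}. \tag{31}
$$
Here $\mathbf Y$ is a bounded matrix function of $\mathbf p$. For $p>2p_0$, its radial component is $\beta\sigma_\perp$, with $\beta=\hat\theta_i\hat p_k+\hat\theta_k\hat p_i$. We can therefore write
$$
\mathbf Y=\chi Y_\theta\,\hat{\boldsymbol\theta}+\chi\beta\sigma_\perp\,\hat{\mathbf p}+\mathbf Y^0, \tag{32}
$$
where $Y_\theta=\mathbf Y\cdot\hat{\boldsymbol\theta}$, and $\mathbf Y^0$ is bounded and supported in $p\le2p_0$. We estimate the three terms in turn.

The first term is small because the angular momentum is small. Since $\hat{\boldsymbol\theta}\cdot\mathbf r=-L/p$, it contributes at most $C|j|/p_0\le CR\zeta^{3/5}$.

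The second term oscillates rapidly. From $\dot\sigma_z=2vp\,\sigma_\perp$,
$$
\chi\beta\sigma_\perp\,\hat{\mathbf p}\cdot\mathbf r=\frac d{dt}(\sigma_zZ)-\sigma_z\dot Z,\qquad Z=\frac{\chi\beta}{2vp}\,\hat{\mathbf p}\cdot\mathbf r. \tag{33}
$$
Each momentum derivative of the coefficient in $Z$ costs at most $C/p_0$. Thus
$$
Z=O\!\left(\frac R{vp_0}\right)=O(R\zeta^{3/5}),\qquad\dot Z=O\!\left(\frac{R^2}{vp_0^2}\right)=O(R\zeta^{1/5}),
$$
where we used $1/\Lambda\le\zeta$.

The third term acts only during the short passages near $p=0$. We bound it by a positive-commutator estimate of Morawetz type [20]. Let $G(u)=p_0\arctan(u/p_0)$. For each fixed Cartesian component $m$,
$$
\frac d{dt}\,\frac12\{r_m,G(p_m)\}=G(p_m)(p_m+v\sigma_m)-r_mG'(p_m)r_m+\frac14G'''(p_m). \tag{34}
$$
Because $|G|\le\pi p_0/2$, the time integral of $\langle\Psi|r_mG'r_m|\Psi\rangle$ is at most $C(1+|t|)p_0R$. Moreover, $G'>0$ everywhere and $G'\ge1/5$ on the support of $\mathbf Y^0$. By the Cauchy–Schwarz inequality, the time integral of $\|\mathbf Y^0\cdot\mathbf r\,\Psi\|$ is at most
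$$
C(1+|t|)\sqrt{p_0R}=C(1+|t|)R\zeta^{1/5}.
$$

Integrating Eq. (31), we find that the matrix elements of $M_{ik}$ change by at most $CvR[1+(1+|t|)\zeta^{1/5}]$. For $|t|\le CR/v$, Eq. (30) then gives
$$
\Gamma^2(t)\le CR^4(\zeta^{1/5}+\kappa). \tag{35}
$$
By Eq. (29), the contribution of the strip to $\Lambda|S|$ is at most
$$
C\int_{1/\Lambda}^{\delta+1/\Lambda}\frac{d\zeta}\zeta\,\big(\zeta^{1/10}+\kappa^{1/2}\big)\le C(\delta+1/\Lambda)^{1/10}+C\kappa^{1/2}\ln\Lambda. \tag{36}
$$
The last term vanishes in the limit (5), which is the reason for the logarithm in that condition. Letting $\delta\to0$, we conclude that whenever $\Lambda\to\infty$,
$$
\Lambda S(t)=-\Phi(s)\cos t+o(1),\qquad X(t)=\langle\!\langle\cos P_+s\rangle\!\rangle\cos t+o(1). \tag{37}
$$

It remains to match the two regimes. Take any sequence $\Lambda_n\to\infty$ and bounded $s_n$. Choose $R_n$ so large that the error in Sec. III B at $\Lambda=\Lambda_n$ is below $1/(n\Lambda_n)$, and such that $t=s_nR_n^2/\Lambda_n$ is a multiple of $2\pi$. Equation (37) applies to the same sequence, and comparing the two expressions proves Eq. (20). Equations (20) and (37) together give Eq. (18) for $\Lambda\to\infty$. This completes the derivation.

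## IV. Temperature and statistics

We first evaluate the envelopes (17) for a cloud smaller than the precession length, $\Lambda\ll1$. Eliminating the sites $k\ne0$ from Eq. (13) gives
$$
\varepsilon=\cfrac{I_+}{\varepsilon-1-\cfrac{I_-}{\varepsilon-2-\cdots}}+\cfrac{I_-}{\varepsilon+1-\cfrac{I_+}{\varepsilon+2-\cdots}}=-I_++I_+^2+I_--I_-^2+O(I^3).
$$
To first order, $\Omega_+=-1+2I_+$ and $A_+=-1+2I_++4I_-$. For $\Lambda\to0$ we obtain $S=-\cos t\sin v^2t$, the ground-doublet formula of Ref. [6], now for any statistics. This is consistent with the observation in Ref. [6] that temperature and statistics matter little where the response is largest.

The first correction lowers the first maximum of the envelope to
$$
\mathcal S_{\max}=1-4v^2\bar E+O(\Lambda^4),\qquad\bar E=2T\,\frac{\mathrm{Li}_3(\pm z)}{\mathrm{Li}_2(\pm z)}. \tag{38}
$$
Here $\bar E$ is the energy per particle, and we used $\langle\!\langle e_+\rangle\!\rangle=2\langle\!\langle e_-\rangle\!\rangle=\bar E/T$. Full conversion of the displacement into a spin-dipole moment thus occurs for $v^2\bar E\ll1$, which in a large cloud is much more restrictive than $v\ll1$.

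On longer time scales the mode dephases. Taking $\Lambda\to0$ in Eq. (17) at fixed $\Lambda^2\tau=v^4Tt$ gives
$$
\mathcal X+i\mathcal S\simeq\exp(iv^2t)\,\frac{\int_0^\infty dE\,Ef(E)\exp(-2iv^4Et)}{\int_0^\infty dE\,Ef(E)}. \tag{39}
$$
The envelope is the Fourier transform of the energy distribution of the gas. For Boltzmann statistics it equals $\exp(iv^2t)/(1+2iv^4Tt)^2$.

We now turn to fixed $v$ and $N\to\infty$, where Eq. (37) applies. Since $T\propto N^{1/2}$ at fixed fugacity, the amplitude scales as $N^{-1/4}/v$ and builds up over a time of order $N^{1/4}/v$. By Eq. (10), no revival exceeds it by more than a factor of order $\ln N$.

The initial growth can be found explicitly. In terms of the axis ratio of the orbit, $b=|\sqrt{e_+}-\sqrt{e_-}|/(\sqrt{e_+}+\sqrt{e_-})$, we have
$$
P=\frac2\pi(\sqrt{e_+}+\sqrt{e_-})\,\mathsf E.
$$
Here and below, $\mathsf K$ and $\mathsf E$ are complete elliptic integrals of modulus $\sqrt{1-b^2}$. We differentiate Eq. (20) at $s=0$ and symmetrize in $e_\pm$. With $\varrho=(e_+-e_-)/(e_++e_-)$, the result is
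$$
\Phi'(0)=\frac{\int F\,de}{\int eF\,de}\int_0^1\frac{d\varrho}{2\varrho}\,\big(e_+P_+^2-e_-P_-^2\big).
$$
For $\varrho>0$ one has
$$
\varrho=\frac{2b}{1+b^2},\qquad e_+P_+^2-e_-P_-^2=\frac{4b\,(\mathsf E-b^2\mathsf K)(\mathsf K-\mathsf E)}{\pi^2(1-b^2)^2}.
$$
The ratio of thermal integrals equals $T\,\partial\ln N/\partial\mu$, where $\mu$ is the chemical potential. For small $s$ the limiting envelope therefore grows as
$$
\mathcal S\simeq c_0\,\frac{\partial\ln N}{\partial\mu}\,t,\qquad
c_0=\frac2{\pi^2}\int_0^1\frac{(\mathsf E-b^2\mathsf K)(\mathsf K-\mathsf E)}{1-b^4}\,db. \tag{40}
$$
The integrand is positive. Hence $\Phi$ does not vanish identically, and the $N^{-1/4}$ scaling is attained.

The SOC strength has dropped out of Eq. (40), as it does from the intrinsic spin Hall conductivity of the clean uniform gas [5]. Statistics enters this rate only through the compressibility $\partial\ln N/\partial\mu$. It equals $1/T$ for a Boltzmann gas and approaches $2/E_F$ for strongly degenerate fermions with Fermi energy $E_F$. For bosons it is $-\ln(1-z)/[T\,\mathrm{Li}_2(z)]$, which grows logarithmically on approaching condensation.

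## V. Summary and outlook

We have obtained the spin Hall mode and the dipole mode of a macroscopic thermal Rashba gas, with an error that is small compared with the amplitude at weak, intermediate and strong SOC. Both modes follow from the gradient of a single Wannier–Stark energy. When the cloud is smaller than the precession length, the displacement is converted almost fully into a spin-dipole moment, and the subsequent dephasing maps out the energy distribution. When the cloud is larger, the amplitude is set by the ratio of the two lengths, and the initial growth measures the compressibility.

The results are asymptotic, and we have not determined how quickly a finite gas approaches them. They do not cover a spin-orbit velocity comparable to the thermal velocity, strictly zero temperature, or displacements as large as the cloud. Collisions will matter once their rate exceeds the inverse buildup time. Including them, for instance through a kinetic equation for the two ladders, is a natural next step.
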